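\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title[Natural processes on time-like graphs]{A short proof of the Burdzy--Pal theorem on time-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G60, 60J99, 60J65}
\keywords{Time-like graphs, graphical Markov model, conditional independence}

\begin{document}

\begin{abstract}
Burdzy and Pal studied processes indexed by a directed graph which have a prescribed Markov law along every directed path. We give a short, self-contained proof of their main theorem. A graph with no co-terminal cells carries a natural process of this kind, which is unique in law and cell-Markovian, while co-terminal simple cells rule out a natural Brownian motion. Uniqueness and the cell-Markovian property both come from one two-coloring of the graph. The existence assertion is false as printed and needs a correction of the kind made by Tadi\'c. We show that the correction used here is the smallest possible. All other assertions are proved as printed, under weaker hypotheses.
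\end{abstract}

\maketitle

\section{Introduction}

The Markov property is formulated for linearly ordered time, and there is more than one way to carry it to other index sets. Multiparameter processes \cite{Kh} keep time continuous and weaken the order. Graphical models \cite{L} attach random variables to the vertices of a graph and read conditional independence from separation. Burdzy and Pal \cite{BP} combined the two points of view. Their index set is a directed graph whose edges are time intervals, and the process must have a given Markov law $\PP$ along every directed path from the first vertex to the last.

This requirement does not determine the joint law of different branches. The main result of \cite{BP}, Theorem 3.7 there, selects one. It asserts that on a graph with no co-terminal cells (an NCC-graph) exactly one such law is \emph{natural}, that is, Markov with respect to both the time order and separation in the graph. Under this law the two sides of a simple cell are conditionally independent given the endpoints. The theorem also asserts that co-terminal simple cells exclude a natural Brownian motion.

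One point in this statement has to be corrected. The separation property is required in \cite{BP} for every finite cut, and Brownian motion does not have it even on a graph with a single cell. The remedy is to disregard cuts that separate the start of a simple cell from its end. To our knowledge, both the observation and this kind of remedy (``moralization'') are due to Tadi\'c \cite[Chapter 3]{T}. We prove existence in the corrected form and show that none of the discarded cuts can be kept. Discarding cuts only strengthens the other assertions.

The longest part of the proof in \cite{BP} is a case analysis showing that a natural process stays natural when an edge is removed. The cell-Markovian property takes a separate induction. Tadi\'c \cite{T} allows vertices of any degree and more general laws. He develops a theory of spines, obtains uniqueness from a hereditary spine-Markovian property, and treats the other Markov properties afterwards.

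We work in the setting of \cite{BP} and need neither the removal of edges nor spines. The graph is built by adding paths one at a time. Suppose that a path $E$ is added between $a$ and $b$, and delete from the final graph the past of $a$ and the future of $b$. What remains can be colored with two colors so that $E$ differs in color from everything built before it, and no directed path joins the two colors. One cut then shows that a natural process on $E$ is a Markov bridge, conditionally independent of everything built before it. This gives uniqueness and the cell-Markovian property at once. The inductive construction of the graph, and of the process from bridges, follows \cite{BP} and is proved again here.

Section \ref{sec:graphs} contains the combinatorics. The theorem is stated in Section \ref{sec:markov}, where its first part is proved. Section \ref{sec:BM} proves the assertions about Brownian motion.

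\section{Time-like graphs and their cells}\label{sec:graphs}

\begin{definition}
A \emph{time-like graph} (TLG) is a finite directed graph $G$, parallel edges allowed, whose vertices have times $t(v)\in[0,1]$ that increase strictly along edges. One vertex has time $0$, one has time $1$, and these two have degree one. Every other vertex is a \emph{fork}, with one incoming and two outgoing edges, or a \emph{merge}, with two incoming edges and one outgoing edge.
\end{definition}

Counting edges by their tails and by their heads shows that there are as many forks as merges.

We regard the edge from $u$ to $v$ as a copy of $[t(u),t(v)]$, so that $G$ is a compact space and $t$ is a function on it. A \emph{time path} is an arc $\tau$ along which $t$ increases strictly. We parametrize it by $t$ and write $\tau^\circ$ for $\tau$ without its endpoints. It is \emph{full} if it runs from time $0$ to time $1$. Every point lies on a full path. We write $x\preceq y$ if $x=y$ or a time path leads from $x$ to $y$, and we call two points \emph{comparable} if they are so related in one order or the other. The \emph{past} and \emph{future} of $x$ are
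\[
P(x)=\{y: y\preceq x\},\qquad F(x)=\{y: x\preceq y\}.
\]

\subsection{Graphs with no co-terminal cells}

\begin{definition}
A \emph{cell} consists of two time paths, its \emph{sides}, with the same start, the same end and disjoint interiors. It is \emph{simple} if no interior vertex of one side is comparable with an interior vertex of the other. It is \emph{forward-minimal} if no cell with the same start ends earlier, and \emph{backward-minimal} if no cell with the same end starts later. A TLG is an \emph{NCC-graph} if forward-minimal cells with different starts have different ends, and backward-minimal cells with different ends have different starts.
\end{definition}

Minimal cells of either kind are simple, since a time path from one side to the other would produce a cell with an earlier end and a cell with a later start.

Every fork $s$ starts a cell: follow its two outgoing edges forward until the two paths first meet. Let $s^*$ be the end of a forward-minimal cell with start $s$, fixing one choice in case of a tie. Then $s^*$ is a merge. In an NCC-graph,
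\begin{equation}\label{N}
\text{the map } s\mapsto s^* \text{ is one-to-one.}
\end{equation}
For the rest of this section we assume only \eqref{N}. The first lemma and the idea of its proof come from \cite[Theorem 2.9]{BP}.

\begin{lemma}\label{tower}
The forks can be listed as $a_1,\dots,a_n$ so that the following holds with $b_i=a_i^*$. There are subgraphs $G_0\subset\dots\subset G_n=G$ such that $G_0$ is a full path and $G_i=G_{i-1}\cup E_i$, where $E_i$ is a time path from $a_i$ to $b_i$ meeting $G_{i-1}$ only at its endpoints. Moreover, $G_{i-1}$ contains a time path from $a_i$ to $b_i$.
\end{lemma}

\begin{proof}
Let $G_0$ be any full path, and suppose that $G_{i-1}\neq G$ has been built. Some full path leaves $G_{i-1}$, necessarily at a fork. Let $a$ be a latest fork at which a time path can leave $G_{i-1}$, and take a cell from $a$ to $a^*$. One side begins in $G_{i-1}$ and therefore stays in it. Call the other side $E_i$.

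If $E_i$ returned to $G_{i-1}$ before $a^*$, it too would stay there, and both edges entering $a^*$ would lie in $G_{i-1}$. The only vertices with this property are $b_1,\dots,b_{i-1}$. As $a$ is not among $a_1,\dots,a_{i-1}$, this contradicts \eqref{N}. So we may put $a_i=a$. When no edge is left, every fork has been used once.
\end{proof}

Fix such a sequence. A time path through $E_i$ can be rerouted through $G_{i-1}$. Hence, for every $j$, comparable points of $G_j$ are joined by a time path in $G_j$. In particular, for $x\in E_i^\circ$ and $y\in G_{i-1}$,
\begin{equation}\label{order}
y\preceq x\iff y\preceq a_i,\qquad\quad x\preceq y\iff b_i\preceq y.
\end{equation}

The next lemma is the main step of the proof.

\begin{lemma}\label{color}
Fix $i$ and let $Z=P(a_i)\cup F(b_i)$. The points of $G\setminus Z$ can be colored red and blue so that $E_i^\circ$ is red, $G_{i-1}\setminus Z$ is blue, and comparable points have the same color.
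\end{lemma}

\begin{proof}
By \eqref{order}, the prescribed colors on $G_i\setminus Z$ obey the rule. Let $j>i$ and suppose that $G_{j-1}\setminus Z$ has been colored. By \eqref{order} again, a point $y\in G_{j-1}$ that is comparable with a point of $E_j^\circ$ satisfies $y\preceq a_j$ or $b_j\preceq y$. So it is comparable with both $a_j$ and $b_j$.

If an endpoint of $E_j$ lies outside $Z$, give its color to $E_j^\circ\setminus Z$. Every such $y$ outside $Z$ has this color too. If both endpoints lie in $Z$, then either $E_j\subset Z$ and there is nothing to color, or $a_j\in P(a_i)$ and $b_j\in F(b_i)$. In the last case every such $y$ lies in $Z$, and we color $E_j^\circ\setminus Z$ blue.
\end{proof}

\begin{lemma}\label{simple}
A simple cell with start $a_i$ has end $b_i$. In the coloring of Lemma \ref{color}, one of its sides has red interior and the other has blue interior.
\end{lemma}

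\begin{proof}
One side begins along $E_i$ and the other along $G_{i-1}$, so just after $a_i$ one is red and the other blue. The end $e$ is comparable with points of both colors. Hence $e\in Z$, that is, $b_i\preceq e$.

Suppose that $e\neq b_i$. A time path from $b_i$ to $e$ finishes with the last edge of one side. Let $v$ be the tail of that edge, and let $u$ be the first vertex after $a_i$ on the other side. Both edges leaving $a_i$ lead to $b_i$, so $a_i\prec u\preceq b_i\preceq v\prec e$. This contradicts simplicity. Thus $e=b_i$. The interior of each side now avoids $Z$, and so has a single color.
\end{proof}

\section{Natural processes on time-like graphs}\label{sec:markov}

Let $\PP$ be the law of a Markov process on $[0,1]$ with values in a standard Borel space. No time-homogeneity, transition densities or path regularity are assumed. Given a process $X=(X(x))_{x\in G}$ and $A\subset G$, let $X_A$ be its restriction to $A$. We write
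\[
A\ind B\mid C
\]
if $X_A$ and $X_B$ are conditionally independent given $X_C$.

\begin{definition}
We call $X$ a \emph{$\PP$-process} if it has law $\PP$ along every full path. It is \emph{time-Markovian} if $P(x)\ind F(x)\mid\{x\}$ for all $x\in G$. It is \emph{cell-Markovian} if $\sigma\ind\tau\mid\{a,b\}$ for every simple cell with sides $\sigma,\tau$ and endpoints $a,b$.
\end{definition}

\begin{definition}
A \emph{cut} is a pair $(A,B)$ of closed sets with $A\cup B=G$ and $A\cap B$ finite. We say that $X$ is \emph{Markov at the cut} if $A\ind B\mid A\cap B$. The cut is \emph{admissible} if, for each fork $s$, one of the sets $A,B$ contains both $s$ and $s^*$. A $\PP$-process is \emph{natural} if it is time-Markovian and Markov at every admissible cut.
\end{definition}

The definition in \cite{BP} is the same with the word ``admissible'' omitted. A \emph{Brownian motion on $G$} is a $\PP$-process for which $\PP$ is Wiener measure.

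\begin{theorem}\label{main}
\textup{(i)} Let $G$ be an NCC-graph. For every Markov law $\PP$ there is a natural $\PP$-process on $G$. Its law is unique, and it is cell-Markovian.

\textup{(ii)} If a TLG has two simple cells with a common start and different ends, or with a common end and different starts, then it carries no natural Brownian motion.

\textup{(iii)} The natural Brownian motion on an NCC-graph is Markov at no inadmissible cut.
\end{theorem}

\begin{remark}
(i) A process that is natural in the sense of \cite{BP} is natural in our sense. So Theorem \ref{main} contains the uniqueness, cell-Markovian and nonexistence assertions of \cite[Theorem 3.7]{BP} as printed.

(ii) The printed existence assertion fails. Take one fork at time $1/3$ and one merge at time $2/3$, joined by two edges. The cut at time $1/2$ is inadmissible, so by parts (i) and (iii) no Brownian motion is natural in the printed sense. The same reasoning shows that, on any NCC-graph, existence fails as soon as one inadmissible cut is added to the definition.

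(iii) Minimal cells are simple. By Lemma \ref{simple}, the pairs $\{s,s^*\}$ in an NCC-graph are therefore exactly the pairs of endpoints of simple cells. It also follows that part (ii) applies to every TLG that is not NCC. Thus a natural Brownian motion exists precisely on NCC-graphs.
\end{remark}

We use the chain rule for conditional independence \cite[Proposition 6.8]{Ka}: the relation $A\ind B\cup D\mid C$ holds if and only if $A\ind B\mid C$ and $A\ind D\mid B\cup C$. It has two consequences. Suppose that $A\ind B\mid C$.
\begin{enumerate}
\item[(a)] The relation persists if points of $A$ or $B$ are deleted or copied into $C$, or if points of $C$ are copied into $A$ or $B$.
\item[(b)] If $N\ind A\cup B\cup C\mid D$ for some $D\subset A\cup C$, then $A\cup N\ind B\mid C$.
\end{enumerate}
For (b), note that $N\ind B\mid A\cup C$ by (a), and apply the chain rule. We also recall that, given the values of a Markov process at finitely many times, the pieces into which these times divide it are independent. In other words, $\PP$ is Markov at every cut of an interval.

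\begin{lemma}\label{bridge}
Let $X$ be time-Markovian on $G$, or on one of the graphs $G_j$ with pasts and futures taken in $G_j$. If $\tau$ is a time path from $a$ to $b$ in that graph, then
\[
P(a)\cup F(b)\ind\tau\mid\{a,b\}.
\]
\end{lemma}

\begin{proof}
The time-Markovian property at $b$ and rule (a) give $F(b)\ind\tau\mid\{a,b\}$. The same property at $a$ gives $P(a)\ind F(b)\cup\tau\mid\{a\}$. Apply (b) with $N=P(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Consider the following conditions on a process $X$. Along each of $G_0,E_1,\dots,E_n$ it has the law prescribed by $\PP$, and
\begin{equation}\label{glue}
E_i\ind G_{i-1}\mid\{a_i,b_i\},\qquad i=1,\dots,n.
\end{equation}
They determine the law of $X$, because they specify the conditional law of $X_{E_i}$ given $X_{G_{i-1}}$. We construct a process satisfying them, show that it is natural, and show that every natural process satisfies them.

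\medskip
\emph{Step 1: construction and the time-Markovian property.}
Start with law $\PP$ on $G_0$. Suppose that $X$ is a time-Markovian $\PP$-process on $H=G_{i-1}$. Write $E,a,b$ for $E_i,a_i,b_i$, and choose a time path $\tau\subset H$ from $a$ to $b$. The pair $(X(a),X(b))$ has the law prescribed by $\PP$. So we can extend $X$ to $E$ by a Markov bridge between these values, in such a way that \eqref{glue} holds. (Regular conditional distributions define the extension at finitely many points, and Kolmogorov's extension theorem does the rest.)

Let $Z=(P(a)\cup F(b))\cap H$. Both $X_E$ and $X_\tau$ are conditionally independent of $X_Z$ given $X(a)$ and $X(b)$, the latter by Lemma \ref{bridge}. Hence $(X_Z,X_E)$ and $(X_Z,X_\tau)$ have the same law. Replacing $E$ by $\tau$ turns a full path of $G_i$ through $E$ into a full path of $H$, so $X$ is a $\PP$-process on $G_i$. The replacement also carries the past and future in $G_i$ of a point $x\in E^\circ$ into the past and future in $H$ of the point of $\tau$ with the same time. So $X$ is time-Markovian at $x$.

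If $x\in H$, then by \eqref{order} its past and future in $G_i$ are those in $H$, except that $E$ is added to whichever of them contains both $a$ and $b$. Rule (b) with $N=E$ shows that the time-Markovian property at $x$ is preserved.

\medskip
\emph{Step 2: admissible cuts.}
This is a version of the moral graph argument for directed graphical models \cite{LDLL}. Let $(A,B)$ be admissible, put $W=A\cap B$, and let a subscript $j$ denote intersection with $G_j$. We prove $A_j\ind B_j\mid W_j$ by induction. For $j=0$ this is the Markov property of $\PP$.

To pass from $i-1$ to $i$, keep the notation of Step 1. By admissibility and symmetry we may assume that $a,b\in A$. In view of \eqref{glue}, we can add $A\cap E$ to $A_{i-1}$ by (b), and then enlarge the conditioning set by (a). This gives
\begin{equation}\label{half}
A_i\ind B_{i-1}\mid W_i.
\end{equation}
The Markov property of $\PP$ along $E$ gives $A\cap E\ind B\cap E\mid W\cap E$. By \eqref{glue} and (b) we can add $H$ to the first set:
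\[
(A\cap E)\cup H\ind B\cap E\mid W\cap E.
\]
The first set now contains all three sets in \eqref{half}. So (b) allows us to add $B\cap E$ to $B_{i-1}$ in \eqref{half}, which completes the induction. Thus the process of Step 1 is natural.

\medskip
\emph{Step 3: uniqueness and the cell-Markovian property.}
Let $X$ be any natural $\PP$-process. Fix $i$, let $Z$ and the coloring be as in Lemma \ref{color}, let $R$ be the set of red points, and let $W$ be the set of vertices in $Z$.

The set $Z$ is a union of closed edges, and every point of $G$ has a neighborhood of points comparable with it. So both color classes are open, and the boundary of $R$ lies in $W$. Hence $(R\cup W,\,G\setminus R)$ is a cut, with intersection $W$. It is admissible: if one of $s,s^*$ is red, the other is red or in $W$, and otherwise both lie in $G\setminus R$. Therefore
\[
G\setminus R\ind R\cup W\mid W.
\]
Let $\tau$ be a time path from $a_i$ to $b_i$ with red interior. Then $\tau\subset R\cup W$, and $W\ind\tau\mid\{a_i,b_i\}$ by Lemma \ref{bridge}. Rule (b) with $N=G\setminus R$ and $D=W$ yields
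\begin{equation}\label{key}
G\setminus R\ind\tau\mid\{a_i,b_i\}.
\end{equation}
Taking $\tau=E_i$ gives \eqref{glue}, since $G_{i-1}\subset G\setminus R$. This proves uniqueness. By Lemma \ref{simple}, a simple cell with start $a_i$ has one side of the form $\tau$ and the other side in $G\setminus R$. So \eqref{key} also shows that $X$ is cell-Markovian.
\end{proof}

\section{Brownian motion on time-like graphs}\label{sec:BM}

The nonexistence proof in \cite{BP} computes a covariance from the cell-Markovian property, which part (i) provides only on NCC-graphs. We argue directly from cuts near a single vertex. The process is not assumed to be jointly Gaussian. The Laplace transform step below is the completeness argument familiar from Basu's theorem \cite{Ba}.

\begin{prop}\label{local}
Let $X$ be a Brownian motion on a TLG and let $m$ be a merge. Then $X$ fails to be Markov at some cut $(A,B)$ such that $B$ contains all vertices other than $m$.
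\end{prop}

\begin{proof}
Suppose that $X$ is Markov at all such cuts. For small $\delta>0$, take points $v_0,v_1,v_2$ inside the three edges at $m$, at time distance $\delta$ from $m$, with $v_1,v_2$ on the incoming edges. Let $w_k$ be the midpoint of the segment between $v_k$ and $m$. Let $z$ be the first fork of the graph, so that $t(z)>0$ and $z$ precedes $v_1$ and $v_2$. Put
\[
\xi=X(m),\qquad Y=(X(v_0),X(v_1),X(v_2),X(z)),
\]
and let $\mu$ be the law of $(\xi,Y)$.

First take for $A$ each of the three segments between $v_k$ and $m$. These cuts show that, given $(\xi,Y)=(x,y)$, the segments carry independent Brownian bridges. So the vector $(X(w_k))_{k=0}^2$ has conditional density
\[
q(r\mid x,y)=c\exp\Bigl(-\frac1{2\delta}\sum_{k=0}^2(2r_k-x-y_k)^2\Bigr).
\]
Next take for $A$ the union of the segments between $w_k$ and $m$. This cut shows that $\xi$ and $Y$ are independent given the $X(w_k)$. By Bayes' formula, $q(r\mid x,y)\,\mu(dx,dy)$ is a product measure for almost every $r$. Fix one such $r$. The only factor of $q$ that involves both $x$ and $y$ is $e^{-xS/\delta}$, where $S=y_0+y_1+y_2$. Hence
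\[
\mu(dx,dy)=e^{xS/\delta}\,\alpha(dx)\,\beta(dy)
\]
for some $\sigma$-finite measures $\alpha,\beta$. Since $\xi$ is a nondegenerate normal variable, $\alpha$ is equivalent to Lebesgue measure.

Consider the function of $Y$ given by
\[
U=\frac{X(v_1)}{t(v_1)}-\frac{X(z)}{t(z)}.
\]
The points $z,v_1,m$ lie on a time path, so $\E(U\mid\xi)=\xi/t(m)-\xi/t(m)=0$. Thus the Laplace transform $\int Ue^{xS/\delta}\,d\beta$ converges absolutely and vanishes for almost every $x$, and therefore for every $x$. Differentiating in $x$ gives $\E(US\mid\xi)=0$, so $\E(US)=0$.

On the other hand, $\E(X(u)X(v))=t(u)$ whenever $u\preceq v$. This gives $\E(UX(v_0))=\E(UX(v_1))=0$, and hence
\[
0=\E(US)=\frac{\E(X(v_1)X(v_2))}{t(v_1)}-1=-\frac{\E\bigl[(X(v_1)-X(v_2))^2\bigr]}{2t(v_1)}.
\]
So $X(v_1)=X(v_2)$ almost surely. The same argument with $\delta/2$ gives $X(w_1)=X(w_2)$ almost surely, which contradicts the existence of the density $q$.
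\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
If \eqref{N} held, then by Lemma \ref{simple} the start and the end of a simple cell would determine each other. So \eqref{N} fails. There are as many forks as merges, so some merge $m$ is not of the form $s^*$. All the cuts in Proposition \ref{local} are then admissible, and no Brownian motion is natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
Let $(A,B)$ be inadmissible, say $a_i\notin B$ and $b_i\notin A$. Choose a finite set $D$ that contains $A\cap B$, all vertices and an interior point of every edge. For $u\prec v$, let $p_{uv}$ be the Brownian transition density over time $t(v)-t(u)$, evaluated at $(x_u,x_v)$. By \eqref{glue}, the values of the natural Brownian motion at the points of $D$ of positive time have joint density
\[
f=\prod_{(u,v)}p_{uv}\Big/\prod_{j=1}^n p_{a_jb_j},
\]
where $(u,v)$ runs over consecutive points of $D$ along edges. The points $a_i$ and $b_i$ are not consecutive, so
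\[
\frac{\partial^2\log f}{\partial x_{a_i}\,\partial x_{b_i}}=-\frac1{t(b_i)-t(a_i)}\neq0.
\]
If $X$ were Markov at the cut, $f$ would be a function of the variables in $A$ times a function of the variables in $B$, and this derivative would vanish.
\end{proof}

\end{document}
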